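\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PB}{(\overline{\Psi})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\begin{document}

\title[DOUBLE CHARACTERISTICS WITHOUT A SIGN ASSUMPTION]{SEMICLASSICAL HYPOELLIPTIC ESTIMATES FOR OPERATORS WITH DOUBLE CHARACTERISTICS WITHOUT A SIGN ASSUMPTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
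Hitrik and Pravda-Starov proved the estimate $h\|u\|\leq C\|(P-hz)u\|$, for $z$ outside a discrete set, when the principal symbol of $P$ has a non-negative real part with finitely many zeros, all doubly characteristic, and the Hessians are elliptic on their singular spaces. We remove the sign assumption and prove a converse. For an arbitrary complex symbol, elliptic at infinity in dimension $n\geq2$, such an estimate forces condition $(P)$, and it forces every Hessian to be, up to a constant factor, accretive and elliptic on its singular space. These conditions are sufficient when no simple characteristic is trapped. We also determine all the quadratic operators with discrete spectrum, and we give a necessary and sufficient condition for the microlocal estimate at any doubly characteristic point whose Hessian is of finite type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some facts about quadratic operators and doubly characteristic operators}

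Let $q$ be a complex-valued quadratic form on $\rr^{2n}$, and let $Q=q^w(x,D_x)$ act on $L^2(\rr^n)$ with its maximal domain. The Hamilton map $F$ of $q$ is defined by $q(X;Y)=\sigma(X,FY)$, where $\sigma$ is the symplectic form, and the singular space of $q$ is
\begin{equation}\label{S}
S=\rr^{2n}\cap\bigcap_{j=0}^{2n-1}\Ker\big[\Re F(\Im F)^j\big].
\end{equation}
We say that $Q$ has \emph{discrete spectrum} if each point of its spectrum is an isolated eigenvalue of finite algebraic multiplicity. An empty spectrum is allowed in this definition. Extending a theorem of J.~Sj\"ostrand \cite{Sj} on elliptic forms, M.~Hitrik and K.~Pravda-Starov \cite[Theorem~1.2.2]{HP1} proved the following. If $\Re q\geq0$ and $q$ does not vanish on $S\setminus\{0\}$, then $Q$ has discrete spectrum, given by
\begin{equation}\label{lattice}
\sigma(Q)=\Big\{\sum_{\lambda}(r_\lambda+2k_\lambda)(-i\lambda):k_\lambda\in\nn\Big\}.
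\end{equation}
The sum runs over the eigenvalues $\lambda$ of $F$ with $\Im\lambda>0$ or $-i\lambda\in q(S)\setminus\{0\}$, and $r_\lambda$ is the algebraic multiplicity.

We call $q$ \emph{semibounded} if $\Re(\omega q)\geq0$ for some $\omega\in\cc\setminus\{0\}$. We call it \emph{admissible} if, for some such $\omega$, the form $\omega q$ is elliptic on its singular space. The spectrum of $Q$ is then obtained by applying (\ref{lattice}) to $\omega q$.

In \cite[Theorem~1]{HP2}, following the analysis of the Kramers--Fokker--Planck operator by F.~H\'erau, J.~Sj\"ostrand and C.~Stolk \cite{HSS}, Hitrik and Pravda-Starov considered a semiclassical operator $P$ whose principal symbol satisfies $\Re p_0\geq0$. They assumed that $\Re p_0$ is elliptic at infinity and has finitely many zeros, that these are doubly characteristic for $p_0$, and that the quadratic approximations there are elliptic on their singular spaces. Their conclusion is the estimate
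\begin{equation}\label{main}
h\|u\|\leq C\|(P-hz)u\|,\qquad u\in\Sch(\rr^n),\quad 0<h\leq h_0,
\end{equation}
for $z$ outside an explicit discrete set. Here $\|\cdot\|$ is the $L^2$ norm.

Later work has provided eigenvalue expansions and subelliptic estimates \cite{HP3}, bounds for slowly growing $z$ \cite{Vi}, and estimates with a larger loss \cite{PP}. Recently S.~Malkov \cite[Theorem~1.2]{Ma} replaced the finiteness of $(\Re p_0)^{-1}(0)$ by a dynamical condition, in the case of a zero singular space. All these results rely on the inequality $\Re p_0\geq0$. The aim of this paper is to find out, with no such assumption, which operators satisfy (\ref{main}) outside a discrete set.

\subsection{Statement of the main results}

Let $m\geq1$ be an order function on $\rr^{2n}$, and let $S(m)$ be the class of smooth functions all of whose derivatives are $\OO(m)$. We write $a^w=a^w(x,hD_x)$ and consider
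\[
P=P^w(x,hD_x;h),\qquad P(X;h)\sim\sum_{j\geq0}h^jp_j(X)\ \text{ in }S(m).
\]
A zero $X_0$ of $p_0$ is \emph{simple} if $dp_0(X_0)\neq0$, and \emph{doubly characteristic} otherwise. In the second case $p_0(X_0+Y)=q(Y)+\OO(|Y|^3)$, and $q$ is called the quadratic approximation at $X_0$. For global statements we assume that
\begin{equation}\label{ell}
|p_0(X)|\geq m(X)/C\quad\text{when }|X|\geq C.
\end{equation}
The \emph{exceptional set} $\EE(P)$ consists of the $z\in\cc$ for which (\ref{main}) holds for no choice of $C,h_0>0$. By the triangle inequality, $\EE(P)$ is closed and (\ref{main}) is uniform on compact subsets of its complement.

We use the convention $\{a,b\}=H_ab=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$. A \emph{semibicharacteristic} of $p_0$ is an integral curve of $H_{\Re(ep_0)}$ on which $\Re(ep_0)=0$, where $e$ is a smooth function that does not vanish on the curve. Condition $\PB$ holds in an open set if $\Im(ep_0)$ never changes sign from $+$ to $-$ along such an oriented curve in that set. The Nirenberg--Treves condition $(P)$ holds if it never changes sign at all, that is, if both $p_0$ and $\overline{p}_0$ satisfy $\PB$ on $\rr^{2n}$. A simple zero is \emph{non-trapped} if it lies on a compact semibicharacteristic interval at both ends of which $p_0\neq0$.

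\begin{theo}\label{t1}
Assume {\rm(\ref{ell})}.
\begin{enumerate}
\item[(a)] Let $n\geq2$. If $\EE(P)$ is discrete, then $p_0$ satisfies $(P)$, it has only finitely many doubly characteristic points $X_1,\dots,X_N$, and the quadratic approximations $q_1,\dots,q_N$ at these points are admissible.
\item[(b)] Conversely, let $n\geq1$ and assume that $p_0$ has these three properties. If all its simple zeros are non-trapped, then $\EE(P)$ is the discrete set
\begin{equation}\label{exc}
\EE(P)=\bigcup_{j=1}^N\Big(p_1(X_j)+\sigma\big(q_j^w(x,D_x)\big)\Big).
\end{equation}
\end{enumerate}
\end{theo}

Suppose that $p_0$ has no simple zero, as is the case in \cite{HP2}. Then $(P)$ and the non-trapping condition hold trivially. For $n\geq2$, the theorem then says that \emph{the estimate {\rm(\ref{main})} holds outside a discrete set if and only if the quadratic approximation at every zero of $p_0$ is admissible}. So the sign assumption on $p_0$ can be deleted from \cite[Theorem~1]{HP2}, while the assumptions on the Hessians, including their sign up to a constant factor, are necessary.

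The inequality $\Re p_0\geq0$ implies $(P)$, and the dynamical condition of \cite{Ma} implies non-trapping. Hence (b) contains both \cite[Theorem~1]{HP2} and the estimate of \cite[Theorem~1.2]{Ma}.

Neither restriction in Theorem~\ref{t1} can be dropped. For $n=1$ and $P=(hD_x+ix)^2$ we have $[P^*,P]\geq8h^2$, so $\EE(P)$ is empty, although the symbol is not semibounded. For $P=(|X|^2-1)^w$, all the zeros are simple and trapped, condition $(P)$ holds, and $\EE(P)=\rr$. We do not decide which operators with trapped simple zeros have a discrete exceptional set.

Part (a) rests on the following converse to the theorem of \cite{HP1}.

\begin{theo}\label{t2}
Let $q$ be any complex-valued quadratic form on $\rr^{2n}$. Then $Q$ has discrete spectrum if and only if $q$ is admissible. In particular, the spectrum of $Q$ is never empty.
\end{theo}

Part (b) comes from a microlocal theorem, which applies to a larger class of Hessians. For $a=a_1+ia_2$ with $a_1,a_2$ real and $I\in\{1,2\}^l$, set $a_I=H_{a_{i_1}}\cdots H_{a_{i_{l-1}}}a_{i_l}$. The symbol $a$ is \emph{of type at most $k$} at $X$ if $a_I(X)\neq0$ for some $I$ of length $1\leq l\leq k+1$. A quadratic form is of type at most $k$ if it is so at every $X\neq0$, and it is \emph{of finite type} if this holds for some $k$. A semibounded form is of finite type exactly when it is admissible (Lemma~\ref{type}).

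\begin{theo}\label{t3}
Let $X_0=(x_0,\xi_0)$ be a doubly characteristic point whose quadratic approximation $q$ is of type at most $k$, and let $z\in\cc$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are $C>0$ and $\chi\in C_0^\infty(\rr^{2n})$, equal to $1$ near $X_0$, such that for small $h$,
\begin{equation}\label{loc}
h\|\chi^wu\|\leq C\|(P-hz)u\|+Ch^2\|u\|,\qquad u\in\Sch(\rr^n).
\end{equation}
\item[(ii)] $p_0$ satisfies $\PB$ near $X_0$, and $z-p_1(X_0)$ is not an eigenvalue of $Q$.
\end{enumerate}
When they hold, $\chi$ can be chosen so that, for every $N$,
\begin{equation}\label{sub}
h^{\frac{k}{k+1}}\big\|\big(h+|x-x_0|^2+|hD_x-\xi_0|^2\big)^{\frac1{k+1}}\chi^wu\big\|\leq C_N\big(\|(P-hz)u\|+h^N\|u\|\big).
\end{equation}
Moreover, let $n\geq2$ and let $p_0$ satisfy $\PB$ near $X_0$. Then either $q$ is admissible, or $q$ is not semibounded and $Q$ has no eigenvalue. In the second case, {\rm(\ref{loc})} and {\rm(\ref{sub})} hold for every $z$ and all lower order terms.
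\end{theo}

The second case occurs, for instance, for $q=\sum_j(\xi_j+ix_j)^2$ with arbitrary higher order terms, since $\{\Re q,\Im q\}=4|X|^2$. By Theorem~\ref{t1}, it cannot occur for an operator that is elliptic at infinity and has a discrete exceptional set.

We do not use the exponential weights of \cite{HSS,HP2,Ma}. Near $X_0$ we apply the subelliptic theorem of Egorov and H\"ormander on dyadic shells, treating the radius as an extra variable. Subelliptic theory was used for semiclassical resolvent bounds at points of principal type in \cite{DSZ,PS}. The use of positive Lagrangian planes goes back to \cite{Sj}. Lemmas~\ref{regzero} and~\ref{invol} are related to D.~M\"uller's study \cite{Mu} of Poisson brackets that vanish on the intersection of two real quadrics.

The paper is arranged as follows. Section~\ref{tools} collects the microlocal tools. Section~\ref{quad} proves Theorem~\ref{t2}, and Section~\ref{eig} treats the eigenvalues of subelliptic quadratic operators. Theorem~\ref{t3} is proved in Section~\ref{near}. Simple zeros are handled in Section~\ref{ext}, and Theorem~\ref{t1} is proved in Section~\ref{final}.

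\medskip\noindent
\textit{Example.} On $\rr^4$, let
\[
V_0(x)=x_1^2+x_2^3+x_4^4+i(x_1x_4+x_2^2+x_3^2).
\]
If $|x|<1$ and $\Im V_0(x)=0$, then $|x_2|^3\leq|x_1|^{3/2}|x_4|\leq\frac34x_1^2+\frac14x_4^4$. Hence $V_0(x)\notin(-\infty,0]$ for $0<|x|<1$. Choose $\kappa\in C_b^\infty(\rr^4,\rr^4)$ equal to the identity near $0$, with $|\kappa|\leq1/2$ and with $|\kappa|$ bounded away from zero outside each neighborhood of $0$. The symbol $p_0=\xi^2+V_0(\kappa(x))$ satisfies (\ref{ell}) with $m=\langle\xi\rangle^2$ and vanishes only at the origin. Its quadratic approximation $q$ is not elliptic, but $\Re q\geq0$ and $S=\{0\}$. So (\ref{exc}) holds for this Schr\"odinger operator.

No elliptic factor $e$ reduces it to the accretive case. Indeed, $\Re(ep_0)\geq0$ near $0$ would force $e(0)>0$. On the plane $\xi=0$, $x_1=x_4=0$, the leading term of $\Re(ep_0)$ would then be $e(0)x_2^3-l(x_2,x_3)(x_2^2+x_3^2)$ with $l$ linear. This cubic is non-zero, so it takes negative values.

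\section{Review of microlocal tools}\label{tools}

We write $\Op(a)=a^w(x,D_x)$. We use the calculus \cite[Chapter~IV]{Sh} of the classes $\Gamma^t$, defined by $\partial^\alpha a=\OO(\langle Y\rangle^{t-|\alpha|})$, and the spaces $\mathcal B^t$ with norms
\[
\|v\|_t=\|(1+x^2+D_x^2)^{t/2}v\|.
\]
For $t>0$ the inclusion $\mathcal B^t\subset L^2$ is compact. Real linear symplectic changes of coordinates are implemented by unitary operators that preserve these spaces, and we make such changes freely.

If $\chi\in C_0^\infty$ equals $1$ near $0$, then $[Q,\Op(\chi(\eps\,\cdot))]=-i\Op(\{q,\chi\}(\eps\,\cdot))$ tends strongly to $0$ as $\eps\to0$. Therefore $\Sch$ is a core for $Q$, and $Q^*=\Op(\overline q)$.

The unitary operator $U_hu(y)=h^{n/4}u(\sqrt h\,y)$ satisfies $U_ha^wU_h^{-1}=\Op(a(\sqrt h\,\cdot))$. Suppose that $0$ is doubly characteristic, which can be arranged for any such point by a phase space translation, and put
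\[
\mathcal P_h=h^{-1}U_hPU_h^{-1}.
\]
By Taylor's formula, the symbol of $\mathcal P_h$ is $q+p_1(0)+\OO(h^{1/2})$ in $S(\langle Y\rangle^{N_0})$ for a fixed $N_0$. Thus
\begin{equation}\label{conv}
\mathcal P_hv\to(Q+p_1(0))v,\qquad\mathcal P_h^*v\to(Q+p_1(0))^*v\quad\text{in }L^2,\qquad v\in\Sch.
\end{equation}

We shall use the semiclassical form of the Moyer--H\"ormander theorem \cite[Theorem~26.4.7]{Ho}, proved in \cite{PSt}; see also \cite{PS}. It reads as follows. \emph{Suppose that $\Im(ep_0)$ changes sign from $+$ to $-$ along a compact semibicharacteristic interval, and let $\chi\in C_0^\infty$ equal $1$ near it. Then for every $N$ there are $u_h\in\Sch$ with $\|u_h\|=1$ and $\|(1-\chi^w)u_h\|+\|Pu_h\|=\OO(h^N)$.}

\begin{lemma}\label{nec}
Assume {\rm(\ref{loc})}, with $\chi=1$ on an open set $\Omega$. Then $p_0$ satisfies $\PB$ in $\Omega$. At each doubly characteristic point $X_0\in\Omega$, the operator $Q+p_1(X_0)-z$ is bounded from below.
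\end{lemma}

\begin{proof}
For the first assertion, apply the theorem just quoted to $P-hz$. For the second, take $X_0=0$ and $u=U_h^{-1}v$ with $v\in\Sch$ fixed, and use (\ref{conv}).
\end{proof}

Applying the lemma to $P=q^w$, we find that
\begin{equation}\label{br}
Q-\lambda\text{ is bounded from below for some }\lambda\ \Longrightarrow\ \{\Re q,\Im q\}\geq0\text{ on }q^{-1}(0).
\end{equation}

The second result we quote is the Egorov--H\"ormander theorem \cite[Theorem~27.1.11 and Section~27.2]{Ho}. \emph{Let $B$ be a properly supported classical operator of order $1$ on $\rr^d$. Assume that its principal symbol is of type at most $k$ at $\gamma_0\in T^*\rr^d\setminus0$ and satisfies $\PB$ near $\gamma_0$. Then there is an operator $E$ of order $0$, elliptic at $\gamma_0$, such that for compact $K$,}
\begin{equation}\label{EH}
\|EU\|_{H^{1/(k+1)}}\leq C_K(\|BU\|+\|U\|),\qquad U\in C_0^\infty(K).
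\end{equation}
We need a semiclassical version that is uniform in a parameter.

\begin{prop}\label{param}
Let $(r,X)\mapsto a_r(X)$ belong to $C_0^\infty(\rr\times\rr^{2n})$. Assume that $a_0$ is of type at most $k$ at $X_0$, and that $a_r$ satisfies $\PB$ in a fixed neighborhood of $X_0$ for all small $|r|$. Then there is $\chi\in C_0^\infty$, equal to $1$ near $X_0$, such that
\[
h^{\frac k{k+1}}\|\chi^wu\|\leq C(\|a_r^wu\|+h\|u\|),\qquad u\in\Sch,
\]
uniformly for small $|r|$ and $0<h\leq1$.
\end{prop}

\begin{proof}
We add two variables $(t,r)$, with dual variables $(\tau,\rho)$. Let $B$ be a first order operator on $\rr^{n+2}$ whose principal symbol is
\[
b=\tau\,a_r(x,\xi/\tau)
\]
in a conic neighborhood of $\gamma_0=(x_0,0,0;\xi_0,1,0)$. Since $b$ does not depend on $t$ or $\rho$, we have $b_I=\tau\,(a_r)_I(x,\xi/\tau)$. So $b$ is of type at most $k$ at $\gamma_0$.

For a constant $\omega$, the functions $r$ and $\tau$ are constant along the bicharacteristics of $\Re(\omega b)$, and $(x,\xi/\tau)$ describes a bicharacteristic of $\Re(\omega a_r)$. If $a_0(X_0)=0$, then $da_0(X_0)\neq0$ because the type is finite. Constant multipliers therefore suffice to test $\PB$ near $\gamma_0$ \cite[Theorem~26.4.12]{Ho}. Hence (\ref{EH}) holds.

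Let $\theta=\chi(x,\xi)\theta_1(t,r,\tau,\rho)$ equal $1$ near $\gamma_0$ and have small support. When composed with $\theta^w$, a classical operator of order $\nu$ becomes $h^{-\nu}$ times a semiclassical operator, whose principal symbol is the classical one multiplied by $\theta$. We apply (\ref{EH}) to $\theta^wU$, after a cutoff in the base variables which costs $\OO(h^\infty)\|U\|$. This gives
\begin{equation}\label{EH2}
h^{\frac k{k+1}}\|\theta^wU\|\leq C\big(\|(\theta b)^wU\|+h\|U\|\big).
\end{equation}

For small $|r_1|$, take $U=u\otimes w$, where
\[
w(t,r)=h^{-1/2}e^{it/h}\phi(t)\,\psi\big((r-r_1)/h\big).
\]
Here $\phi,\psi\in\Sch(\rr)$ have norm $1$, and $\phi$ and $\widehat\psi$ are supported in a small fixed interval around $0$. Uniformly in $r_1$, we have in $L^2$
\[
\theta_1^ww=w+\OO(h^\infty),\qquad(hD_t-1)w=\OO(h),\qquad(r-r_1)w=\OO(h).
\]
Also $\theta b=\chi a_{r_1}\theta_1+c_1(\tau-1)+c_2(r-r_1)$, with $c_1,c_2$ bounded in $C_0^\infty$. So the right hand side of (\ref{EH2}) is at most $C(\|a_{r_1}^wu\|+h\|u\|)$, and the proposition follows.
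\end{proof}

\section{The quadratic case}\label{quad}

In this section we prove Theorem~\ref{t2}. We write $q=A+iB$ with $A,B$ real, and we first relate the type to the singular space.

\begin{lemma}\label{type}
If $A\geq0$, then $q$ is of finite type if and only if it is elliptic on $S$. The type is then at most $4n-2$.
\end{lemma}

\begin{proof}
The map $\Re F$ vanishes on $S$, and $\Im F$ preserves $S$. So all their iterated commutators vanish on $S$, and so do the brackets $q_I$ of length at least $2$. A zero of $q$ in $S$ is therefore of infinite type.

If $X\notin S$, let $j\leq2n-1$ be minimal with $\Re F(\Im F)^jX\neq0$. Since $H_B=2\Im F$, we have $A(e^{tH_B}X)=ct^{2j}+\OO(t^{2j+1})$ with $c>0$. Thus $H_B^{2j}A(X)\neq0$.
\end{proof}

The type is unchanged when $q$ is multiplied by a non-zero constant, so the lemma applies to all semibounded forms.

\subsection{Linear forms and invariant subspaces}
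Let $V$ be the space of complex linear forms on $\rr^{2n}$, with the Poisson bracket as its symplectic form. Put
\[
M\ell=-i\{q,\ell\},\qquad\beta(\ell,\ell')=-i\{\ell,\overline{\ell'}\},\qquad\beta(\ell)=\beta(\ell,\ell)=-2\{\Re\ell,\Im\ell\}.
\]
The map $M$ is skew-symmetric for the bracket, and
\begin{equation}\label{ladder}
[Q,\Op(\ell)]=\Op(M\ell),\qquad[\Op(\ell),\Op(\ell)^*]=\beta(\ell).
\end{equation}
If $\pm\beta(\ell)>0$, then $\ell$ is a multiple of $x_1\pm i\xi_1$ in suitable symplectic coordinates. Thus $\Op(\ell)$ is a multiple of an annihilation operator if $\beta(\ell)>0$, and of a creation operator if $\beta(\ell)<0$. If $\beta(\ell)=0$ and $\ell\neq0$, then $\ell$ can be made a function of $x$ alone, so $\Op(\ell)$ is injective on $L^2$.

For real $\ell$ we regard the constant vector $X=H_\ell$ as a point of $\rr^{2n}$. Then
\begin{equation}\label{dq}
dq(X)=-iM\ell,\qquad2q(X)=-i\{\ell,M\ell\}.
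\end{equation}

A \emph{reducing space} is a non-zero isotropic space $L_0$ of real linear forms that is invariant under $H_A$ and $H_B$. Given one, of dimension $r$, choose symplectic coordinates $x=(x',x'')$ in which $L_0$ is spanned by $x_1'',\dots,x_r''$. Invariance means that $\partial_{\xi''}q$ depends only on $x''$. Hence
\[
q=Jx''\cdot\xi''+q'(x',\xi')+\sum_jx_j''\,l_j(x,\xi'),
\]
with a complex matrix $J$ and linear forms $l_j$. Set $Q''=\Op(Jx''\cdot\xi'')$, $Q'=\Op(q')$ and $T_\eps v=\eps^{-r/2}v(x',x''/\eps)$. For $v\in\Sch$ and $\eps\to0$,
\begin{equation}\label{dil}
T_\eps^{-1}QT_\eps v\to(Q'+Q'')v\ \text{ in }L^2,\qquad T_\eps v\to0\ \text{ weakly}.
\end{equation}

\begin{lemma}\label{red}
Assume that every quadratic operator in dimension less than $n$ has non-empty spectrum. If $q$ has a reducing space of dimension $1$ or $2$, then $Q-\lambda$ fails to be Fredholm for some $\lambda$.
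\end{lemma}

\begin{proof}
Let $\ell\in L_0+iL_0$ be an eigenvector of $M$. If $\ell$ is a multiple of a real form, we may assume that $r=1$, and we set $f=|x''|^{-1/2}$. Otherwise $r=2$, the form $\ell$ has no zero in $\rr^2\setminus\{0\}$, and we set $f=1/\ell$.

In both cases $f$ is smooth away from $0$, is homogeneous of degree $-r/2$, and satisfies $Q''f=\mu f$ there for some $\mu$. Let $f_N=\phi(N^{-1}\log|x''|)f$ with $0\neq\phi\in C_0^\infty(\rr)$. Then $\|(Q''-\mu)f_N\|=\OO(N^{-1})\|f_N\|$. So $Q''$ has an approximate eigenvalue. Using $\overline f$, we see that its adjoint has one too.

The spectrum of $Q'$ is non-empty (if $r=n$, then $Q'$ is the zero operator on $\cc$). So $Q'$ or its adjoint has an approximate eigenvalue, with approximate eigenvectors in $\Sch$. We take tensor products and apply $T_\eps$ with $\eps\to0$ fast enough. By (\ref{dil}), this produces a weakly null sequence of normalized approximate eigenvectors for $Q$ or for $Q^*$.
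\end{proof}

\begin{lemma}\label{lag}
Assume that $\{A,B\}\geq0$ on $q^{-1}(0)$. Let $L\subset V$ be an $M$-invariant Lagrangian subspace on which $\beta\geq0$, and let $L_0$ be the space of its real elements. Either $\beta$ is definite on $L$, or $L_0$ is a reducing space and $q(H_\ell)=0$ for all $\ell\in L_0$.
\end{lemma}

\begin{proof}
The radical of $\beta$ on $L$ is $L\cap\overline L=L_0+iL_0$. Let $\ell\in L_0$ and $X=H_\ell$. By (\ref{dq}), $q(X)=0$ and $\beta(M\ell)=-2\{A,B\}(X)\leq0$. So $M\ell$ belongs to the radical, which means that $H_A\ell$ and $H_B\ell$ are in $L_0$.
\end{proof}

\subsection{Forms that are not semibounded}
A real zero of $q$ is \emph{regular} if $dA$ and $dB$ are linearly independent there.

\begin{lemma}\label{regzero}
If $q$ is not semibounded, then either it has a regular zero, or
\begin{equation}\label{special}
q=w(\alpha w+\alpha'\overline w),\qquad|\alpha|>|\alpha'|,
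\end{equation}
where $w,\overline w\in V$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $X_0$ is a zero which is not regular and that $dq(X_0)\neq0$. After multiplying $q$ by a constant, we have $dA(X_0)=0$ and $dB(X_0)\neq0$. The form $A$ is indefinite, so the points $Y$ with $A(Y)=0$ and $dA(Y)\neq0$ span $\rr^{2n}$. Choose one with $B(X_0;Y)\neq0$. Then $X=Y+tX_0$ is a zero of $q$ for a suitable $t$. It is regular, because $dA(X)=dA(Y)$ is non-zero and annihilates $X_0$, whereas $dB(X)$ does not annihilate $X_0$.

There remains the case where every zero lies in the subspace $N=\{dq=0\}$. Then $q$ induces an elliptic form on $\rr^{2n}/N$. In dimension at least $3$, two real quadratic forms with no common non-trivial zero have a definite linear combination \cite{Ca}. In dimension at most $1$ every form is semibounded. So the quotient has dimension $2$, and $q$ factors as $w(\alpha w+\alpha'\overline w)$. If we had $|\alpha'|\geq|\alpha|$, then $\Re(q/\alpha')$ would be non-negative.
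\end{proof}

\begin{lemma}\label{invol}
Assume that $q$ has a regular zero and that $\{A,B\}$ vanishes on $Z=q^{-1}(0)$. Then either $q$ has a reducing space of dimension $1$ or $2$, or $q=\sum_j\mu_j(x_j^2+\xi_j^2)$ in suitable symplectic coordinates, with $\mu_j\in\cc$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\{A,B\}=0$.} Let $\ell\in V$ be a common eigenvector of $H_A$ and $H_B$. If $\beta(\ell)=0$, then $\Re\ell$ and $\Im\ell$ span a reducing space. Otherwise they span an invariant symplectic plane. Both $\ell$ and $\overline\ell$ are eigenvectors of $M$, so $q$ is the sum of $\mu_1(x_1^2+\xi_1^2)$ and a form in the other variables. We repeat the argument with that form.

\emph{Case 2: $\{A,B\}$ is a non-zero linear combination of $A$ and $B$.} After multiplying $q$ by a constant, we have $\{A,B\}=cB$ with $c\neq0$. Then $[H_A,H_B]=cH_B$ on the real linear forms, so $H_B$ is nilpotent, and it is not zero. The intersection of its kernel and its range is non-zero, isotropic and invariant under $H_A$. It contains an $H_A$-invariant subspace of dimension $1$ or $2$, and this is a reducing space.

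\emph{Case 3: $\{A,B\}$ is not a linear combination of $A$ and $B$.} We first find a regular zero $X_1$ near which $Z$ lies in a hyperplane. Take linear coordinates $(t,y)$ in which $X_0=(1,0)$ is a regular zero. Then
\[
A=t\,l_1(y)+A'(y),\qquad B=t\,l_2(y)+B'(y),
\]
with $l_1,l_2$ independent. Subtracting a combination of $A$ and $B$ from $\{A,B\}$, we obtain a quadratic form $G\neq0$ that vanishes on $Z$ and has $dG(X_0)=0$. Thus $G$ depends only on $y$.

Consider the cubic
\[
R(y)=l_1B'-l_2A'=l_1B-l_2A.
\]
If $R(y)=0$ and $(l_1(y),l_2(y))\neq0$, then $(t,y)\in Z$ for some $t$. So $l_1G$ vanishes at every real zero of $R$, and in particular $R\neq0$. Let $R_1$ be an irreducible real factor of $R$ of odd degree. Since it changes sign, it divides every polynomial that vanishes on its real zeros \cite[Theorem~4.5.1]{BCR}. Hence it divides $l_1G$, and so it is linear. It follows that either $R=l^3$, or $R=lR_2$ with $l$ not dividing $R_2$, where $l$ is a real linear form.

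If $R=l^3$, then $Z\subset\{l=0\}$ and we take $X_1=X_0$. Otherwise choose $y_1$ with $l(y_1)=0$, $R_2(y_1)\neq0$ and $(l_1(y_1),l_2(y_1))\neq0$, and let $X_1=(t_1,y_1)\in Z$. At $X_1$ the form $l_1dB-l_2dA=dR$ is non-zero and annihilates $\partial_t$, while $dA$ and $dB$ do not both annihilate $\partial_t$. So $X_1$ is regular, and $Z\subset\{l=0\}$ near $X_1$.

Let $L_0$ be the space of real linear forms that vanish on $Z$ near $X_1$. Its dimension is $1$ or $2$. Near $X_1$, the functions that vanish on $Z$ form the ideal generated by $A$ and $B$, and this ideal is closed under Poisson brackets. Hence $L_0$ is invariant under $H_A$ and $H_B$, and the bracket of two of its elements, being constant, is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{t2}}
By \cite{HP1}, an admissible form gives a discrete and non-empty spectrum. We prove the converse by induction on $n$, so that Lemma~\ref{red} is available. Assume that $Q$ has discrete spectrum. Then $Q-\lambda$ is Fredholm of index $0$ for all $\lambda$, so $q$ has no reducing space of dimension $1$ or $2$. Applying (\ref{br}) to $Q$ and $Q^*$, we also get $\{A,B\}=0$ on $q^{-1}(0)$.

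We use twice the following remark. If $\sum t_j\mu_j=0$ with $t_j\geq0$ not all zero, then infinitely many $k\in\nn^n$ give values $\sum k_j\mu_j$ in a fixed bounded set. It suffices to take for $k_j$ the integer part of $Nt_j$.

\emph{The form $q$ is semibounded.} Suppose not, and consider first (\ref{special}). If $n\geq2$, a non-zero real form that Poisson commutes with $w$ spans a reducing space. If $n=1$, then $q$ is elliptic and $\beta$ has the same strict sign on its two factors, so $Q$ has index $\pm2$. Both are impossible. By Lemmas~\ref{regzero} and~\ref{invol}, $q$ therefore has a non-trivial zero and equals $\sum\mu_j(x_j^2+\xi_j^2)$. The eigenvalues $\sum(2k_j+1)\mu_j$ then contradict discreteness, by the remark. From now on we may assume that $A\geq0$.

\emph{Two invariant Lagrangian subspaces.} For the form $q+\eps|X|^2$ with $\eps>0$, there are invariant Lagrangian subspaces on which $\beta$ is positive definite and negative definite respectively \cite[Proposition~3.3]{Sj}. Let $\eps\to0$ along a subsequence. We obtain $M$-invariant Lagrangian subspaces $L^\pm$ with $\pm\beta\geq0$ on $L^\pm$.

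Apply Lemma~\ref{lag} to $(q,L^+)$ and to $(\overline q,\overline{L^-})$, and suppose that it yields a reducing space $L_0$. For $\ell\in L_0$ we have $A(H_\ell)=0$, hence $dA(H_\ell)=0$, that is, $H_A\ell=0$. An $H_B$-invariant subspace of $L_0$ of dimension $1$ or $2$ would then be reducing. So $\beta$ is definite on both $L^+$ and $L^-$, and $V=L^+\oplus L^-$.

The common kernel of the $\Op(\ell)$, $\ell\in L^+$, is spanned by a Gaussian $v_0\in\Sch$. By (\ref{ladder}), $Qv_0=\lambda_0v_0$ for some $\lambda_0$. Applying products of the $\Op(\ell)$, $\ell\in L^-$, to $v_0$ identifies the symmetric algebra of $L^-$ with $\cc[x]v_0$. On this space $Q-\lambda_0$ acts as the derivation induced by $M$. So $Q$ has the eigenvalues $\lambda_0+\sum k_j\mu_j$, counted with multiplicity, where the $\mu_j$ are the eigenvalues of $M$ on $L^-$.

By the remark, the $\mu_j$ lie in an open half-plane $\Pi$ whose boundary passes through $0$. The eigenvalues of $M$ on $L^+$ are the $-\mu_j$. Thus $L^-$ and $L^+$ are the spectral subspaces of $M$ for $\Pi$ and $-\Pi$.

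\emph{Ellipticity on $S$.} Let $W=\{\ell\in V:H_\ell\in S+iS\}$. This space is invariant under $M$, and $M=H_B$ on it. So on $W$ the map $M$ commutes with complex conjugation and is skew-adjoint for $\beta$.

We have $W=W^+\oplus W^-$ with $W^\pm=W\cap L^\pm$. Since $\beta$ is definite on $W^\pm$, each of these spaces has a $\beta$-orthogonal basis of eigenvectors, with purely imaginary eigenvalues. Conjugation changes the signs of such eigenvalues, so it exchanges $W^+$ and $W^-$. Every $X\in S\setminus\{0\}$ is therefore equal to $H_{\ell+\overline\ell}$ for some non-zero $\ell\in W^+$. Formula (\ref{dq}) gives
\[
q(X)=-\beta(M\ell,\ell)\in\Pi.
\]
In particular $q(X)\neq0$, and $q$ is admissible.\hfill$\Box$

\section{Eigenvalues of subelliptic quadratic operators}\label{eig}

This section is needed only for the last assertion of Theorem~\ref{t3}. We assume that, for some $s>0$,
\begin{equation}\label{E}
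\|v\|_s\leq C(\|Qv\|+\|v\|),\qquad v\in\Sch.
\end{equation}
Nothing is assumed about $Q^*$, and the spectrum of $Q$ may be all of $\cc$.

\begin{prop}\label{point}
Let $n\geq2$ and assume {\rm(\ref{E})}. If $Q$ has an eigenvalue, then $q$ is admissible.
\end{prop}

We begin with some consequences of (\ref{E}) that hold for all $n$. The domain of $Q$ is compactly embedded in $L^2$. So $Q-\lambda$ has closed range and a finite-dimensional kernel $K_\lambda$ for every $\lambda$. By (\ref{dil}), $q$ has no reducing space. Since $[Q,\Op(\langle Y\rangle^t)]$ has order $t$, we also have
\begin{equation}\label{Et}
\|v\|_{t+s}\leq C_t(\|Qv\|_t+\|v\|_t)\qquad\text{whenever }v,Qv\in\mathcal B^t.
\end{equation}
The generalized eigenspaces $E_\lambda=\bigcup_N\Ker(Q-\lambda)^N$ are therefore contained in $\Sch$.

By semi-Fredholm theory \cite{Ka}, there are an integer $d\geq0$ and a closed discrete set $\Delta$ such that the spaces $K_\lambda$, $\lambda\notin\Delta$, form a holomorphic bundle of rank $d$. If $d=0$, all the $E_\lambda$ are finite-dimensional.

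Let $\mathcal W$ be the Weyl algebra generated by the $\Op(\ell)$, and let $\mathcal W_N$ consist of its elements of degree at most $N$. This algebra is simple, and Bernstein's inequality gives $\dim\mathcal W_Nv\geq cN^n$ for every non-zero vector $v$ of a $\mathcal W$-module \cite[Chapters~2 and~9]{Co}. Let $\Lambda\subset\cc$ be the additive group generated by the eigenvalues $\pm\alpha_1,\dots,\pm\alpha_n$ of $M$. By (\ref{ladder}), a generalized eigenvector of $M$ for $\alpha$ maps $E_\lambda$ into $E_{\lambda+\alpha}$. So $\bigoplus_{\alpha\in\Lambda}E_{\lambda+\alpha}$ is a $\mathcal W$-module.

The next proof uses the spectral curve of two commuting operators, an idea of Burchnall and Chaundy \cite{BC}.

\begin{lemma}\label{d0}
If $n\geq2$, then $d=0$.
\end{lemma}

\begin{proof}
The centralizer of any element of $\mathfrak{sp}(2n,\cc)$ has dimension at least $n$. So there is a quadratic form $g$, linearly independent of $q$, with $\{q,g\}=0$. The operator $G=\Op(g)$ commutes with $Q$ and acts on each $K_\lambda$. Suppose that $d>0$, and set
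\[
\Phi(\lambda,\mu)=\det(\mu-G|_{K_\lambda}),\qquad\lambda\notin\Delta.
\]
By (\ref{Et}), local holomorphic frames $v_1(\lambda),\dots,v_d(\lambda)$ of $K_\lambda$ are holomorphic with values in $\Sch$, and $\|G|_{K_\lambda}\|$ is bounded by a polynomial in $|\lambda|$. So the coefficients of $\Phi$ are holomorphic and polynomially bounded. They extend across $\Delta$, and $\Phi$ is a non-zero polynomial.

By the Cayley--Hamilton theorem, $\Phi(Q,G)$ annihilates the $v_i(\lambda)$, and hence their derivatives in $\lambda$. We have $(Q-\lambda)\partial_\lambda^jv_i=j\partial_\lambda^{j-1}v_i$. So the vectors $\partial_\lambda^jv_i$ with $j<N$ are $Nd$ independent elements of $\Ker(Q-\lambda)^N$, a space of dimension at most $Nd$. Thus $\Phi(Q,G)$ annihilates $E_\lambda$ for all $\lambda\notin\Delta$.

Choose $\lambda$ outside the countable set $\Delta+\Lambda$. Then $\Phi(Q,G)$ annihilates the non-zero module $\bigoplus_{\alpha\in\Lambda}E_{\lambda+\alpha}$. As $\mathcal W$ is simple, $\Phi(Q,G)=0$. The top degree homogeneous part $\Phi_0$ of $\Phi$ then satisfies $\Phi_0(q,g)=0$. But $\Phi_0$ is a product of linear forms, so $q$ and $g$ are linearly dependent. This is a contradiction.
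\end{proof}

\begin{lemma}\label{dense}
Let $n\geq1$. If $d=0$ and $E=\bigoplus_\lambda E_\lambda$ is non-zero, then $E$ is dense in $L^2$.
\end{lemma}

\begin{proof}
We argue by induction on $n$ and distinguish two cases.

\emph{Case 1: for some eigenvector $\ell$ of $M$, the operator $\Op(\ell)$ is not injective on some $E_\lambda$.} Then $\beta(\ell)>0$, and we may take $\ell=x_1+i\xi_1$. The kernel of $\Op(\ell)$ in $\Sch$ is $v_0\otimes\Sch(\rr^{n-1})$, where $v_0=e^{-x_1^2/2}$. It is invariant under $Q$ by (\ref{ladder}). If $n=1$, then $E$ contains the dense space $\cc[x_1]v_0$.

If $n>1$, let $q'$ be the restriction of $q$ to $x_1=\xi_1=0$. Taking the scalar product with $v_0$ in the variable $x_1$, we find
\[
Q(v_0\otimes v')=v_0\otimes(\Op(q')+c)v'
\]
for a constant $c$. So $\Op(q')$ satisfies (\ref{E}), and its set of eigenvalues is discrete and non-empty. By induction, the span $E'$ of its generalized eigenvectors is dense. Since $E$ is a $\mathcal W$-module, it contains $\cc[x_1]v_0\otimes E'$, which is dense.

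\emph{Case 2: all the eigenvectors of $M$ act injectively on all the $E_\lambda$.} The spectrum of $M$ is symmetric, so $\dim E_{\lambda+\alpha}=\dim E_\lambda$ for all $\alpha\in\Lambda$. Hence each eigenvector of $M$ acts bijectively on $E$. Moreover $\Lambda$ is a discrete subgroup of $\cc$, of rank $\rho\leq2$.

For $0\neq v\in E_\lambda$, the space $\mathcal W_Nv$ lies in the sum of the $E_{\lambda+\alpha}$ with $\alpha\in\Lambda$ and $|\alpha|\leq CN$. Its dimension is therefore $\OO(N^\rho)$, and Bernstein's inequality gives $n\leq\rho\leq2$. It follows that $\alpha_1,\dots,\alpha_n$ are independent over $\mathbb Z$. So $M$ has simple eigenvalues $\pm\alpha_j$, with eigenvectors $\ell_j^\pm$. Among the brackets of these forms, only the $\{\ell_j^+,\ell_j^-\}$ are non-zero.

We have $\beta(\ell_j^\pm)\geq0$. Indeed, the ranges of the powers of a creation operator have zero intersection, so such an operator cannot map $E$ onto itself.

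For a choice of signs, let $L$ be the invariant Lagrangian subspace spanned by $\ell_1^\pm,\dots,\ell_n^\pm$. Suppose that $L\cap\overline L\neq\{0\}$. Since $n\leq2$, the form $\beta$ has rank at most $1$ on $L$, so it is semidefinite. It is non-negative on a basis, hence on $L$. Because $d=0$, we may use (\ref{br}), and Lemma~\ref{lag} then gives a reducing space. This is impossible, so $L+\overline L=V$ for every choice of signs.

Consequently the forms $g_j=\ell_j^+\ell_j^-$ have no common real zero except $0$. By ellipticity,
\begin{equation}\label{sys}
\|w\|_2\leq C\Big(\sum_j\|\Op(g_j)w\|+\|w\|\Big),\qquad w\in\Sch.
\end{equation}
The $\Op(g_j)$ commute with each other and with $Q$, so they have a joint eigenvector $v\in E$. Let $w$ be obtained by applying $N$ of the operators $\Op(\ell_j^\pm)$ to $v$. Then $w$ is a joint eigenvector with eigenvalues $\OO(N+1)$. By (\ref{sys}) and interpolation, $\|w\|_1\leq C(N+1)^{1/2}\|w\|$.

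Induction on $N$ gives $\|\Op(\ell)^Nv\|\leq C_\ell^N\sqrt{N!}\,\|v\|$ for every real linear form $\ell$. The exponential series for $e^{i\Op(\ell)}v$ therefore converges, and its sum lies in the closure of $E$. The phase space translates of a non-zero function span a dense subspace of $L^2$, so $E$ is dense.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{point}]
By the two lemmas, $d=0$ and $E$ is dense. For $\lambda\notin\Delta$, the operator $Q-\lambda$ is injective, and its range is closed and contains $E$. So it is invertible, with compact inverse. Thus $Q$ has discrete spectrum, and Theorem~\ref{t2} applies.
\end{proof}

\section{Local estimates near a doubly characteristic point}\label{near}

We now prove Theorem~\ref{t3}, with $X_0=0$. Lemma~\ref{nec} shows that (i) implies (ii). Assume from now on that $p_0$ satisfies $\PB$ near $0$, and set $s=2/(k+1)$.

Until (\ref{inner}) below, we multiply the symbol of $P$ by a fixed function in $C_0^\infty$ that equals $1$ near $0$. The symbol $\pi_h$ of $\mathcal P_h$ is then bounded in $\Gamma^2$, and $\pi_h-h^{-1}p_0(\sqrt h\,\cdot)$ is bounded in $\Gamma^0$.

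\begin{prop}\label{dyadic}
There is $\theta\in C_0^\infty$, equal to $1$ in a ball $\Omega$ around $0$, such that with $\Theta_h=\Op(\theta(\sqrt h\,\cdot))$,
\begin{equation}\label{dy}
\|v\|_s\leq C\big(\|\mathcal P_hv\|+\|v\|+\|(1-\Theta_h)v\|_s\big),\qquad v\in\Sch,\quad0<h\leq1.
\end{equation}
\end{prop}

\begin{proof}
The function
\[
a_r(Z)=r^{-2}p_0(rZ)=\int_0^1(1-t)\,p_0''(trZ)Z\cdot Z\,dt
\]
is smooth in $(r,Z)$, and $a_0=q$. For $r\neq0$ of either sign, the map $Z\mapsto rZ$ takes oriented semibicharacteristics of $a_r$ to those of $p_0$. So $a_r$ satisfies $\PB$ in $\{|Z|<4\}$ for small $r\neq0$. A violation of $\PB$ persists under small perturbations of the symbol, because the Hamilton field does not vanish on the curve and the signs at its ends are strict. Hence $a_0$ satisfies $\PB$ there too.

Choose $\varphi,\psi,\eta\in C_0^\infty(\{1/4<|Z|<4\})$ with $\psi=1$ near $\supp\varphi$ and $\eta=1$ near $\supp\psi$. Write $\varphi_j=\varphi(2^{-j}\cdot)$, and similarly $\psi_j$ and $\eta_j$. We require that $\sum_{j\geq1}\varphi_j=1$ outside a compact set. Proposition~\ref{param} and a finite partition of unity on $\supp\varphi$ give $r_0>0$ such that
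\[
\tilde h^{\frac k{k+1}}\|\varphi^w(x,\tilde hD_x)w\|\leq C\big(\|(\psi a_r)^w(x,\tilde hD_x)w\|+\tilde h\|w\|\big)
\]
for $0\leq r\leq r_0$ and $0<\tilde h\leq1$.

Take $\tilde h=4^{-j}$ and $r=2^j\sqrt h\leq r_0$, and conjugate by $U_{\tilde h}$. Since $4^ja_r(2^{-j}Y)=h^{-1}p_0(\sqrt hY)$, we get
\[
2^{js}\|\Op(\varphi_j)w\|\leq C\big(\|\Op(\psi_j\pi_h)w\|+\|w\|\big).
\]
We apply this to $w=\Op(\eta_j)v$. In the two terms other than $\|w\|$, the factor $\Op(\eta_j)$ can be removed at the cost of $\OO(2^{-jN})\|v\|$, for any $N$. Next, $2^j\psi_j$ is bounded in $\Gamma^1$, so in operator norm
\[
\Op(\psi_j\pi_h)=\Op(\psi_j)\mathcal P_h+\Op(b_j)+\OO(2^{-j}),\qquad b_j=\tfrac i2\{\psi_j,\pi_h\}.
\]
Thus, when $2^j\sqrt h\leq r_0$,
\begin{multline}\label{shell}
2^{js}\|\Op(\varphi_j)v\|\leq C\big(\|\Op(\psi_j)\mathcal P_hv\|+\|\Op(b_j)v\|\\+\|\Op(\eta_j)v\|+2^{-j}\|v\|\big).
\end{multline}

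Each of the families $\psi_j$, $b_j$, $\eta_j$ is bounded in $\Gamma^0$ and supported in dyadic shells. For such a family $c_j$, the sums $\sum\pm c_j$ are bounded in $\Gamma^0$. Averaging over the signs gives $\sum\|\Op(c_j)v\|^2\leq C\|v\|^2$. So the squares of the right hand sides of (\ref{shell}) have sum at most $C(\|\mathcal P_hv\|^2+\|v\|^2)$.

Let $\theta$ be supported in $\{|X|<r_0/8\}$. When $2^j\sqrt h>r_0$, we have $\Op(\varphi_j)\Theta_h=\OO(2^{-jN})$. The sum of $4^{js}\|\Op(\varphi_j)v\|^2$ over these $j$ is therefore at most $C(\|(1-\Theta_h)v\|_s^2+\|v\|^2)$. Finally, the calculus gives
\[
\|v\|_s^2\leq C\sum_{j\geq1}4^{js}\|\Op(\varphi_j)v\|^2+C\|v\|^2,
\]
and (\ref{dy}) follows.
\end{proof}

Letting $h\to0$ in (\ref{dy}) with $v$ fixed, we obtain (\ref{E}). The last assertion of Theorem~\ref{t3} now follows from Proposition~\ref{point} and Lemma~\ref{type}, once we have shown that (ii) implies (\ref{sub}).

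Assume (ii). We claim that for small $h$,
\begin{equation}\label{comp}
\|v\|_s\leq C\big(\|(\mathcal P_h-z)v\|+\|(1-\Theta_h)v\|_s\big).
\end{equation}
If not, there are $h_\nu\to0$ and $v_\nu$ with $\|v_\nu\|_s=1$ for which both norms on the right tend to $0$. A subsequence converges in $L^2$ to some $v$, and $v\neq0$ by (\ref{dy}). Testing against $\Sch$ and using (\ref{conv}), we find $(Q+p_1(0)-z)v=0$. This contradicts (ii).

For $\chi\in C_0^\infty(\Omega)$, put $I(\chi)=h\|U_h\chi^wu\|_s$. This is exactly the left hand side of (\ref{sub}), and it is at least $h\|\chi^wu\|$. Applying (\ref{comp}) to $v=U_h\chi^wu$, we get
\begin{equation}\label{inner}
I(\chi)\leq C\|(P-hz)\chi^wu\|+\OO(h^\infty)\|u\|.
\end{equation}
After shrinking $\Omega$, this also holds for the original operator $P$, since the cutoff in its symbol changes $P\chi^w$ by $\OO(h^\infty)$.

Suppose that $\chi$ is constant near $0$, and let $\chi_1\in C_0^\infty(\Omega\setminus\{0\})$ equal $1$ near $\supp\nabla\chi$. Then
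\[
\|[P,\chi^w]u\|\leq Ch\|\chi_1^wu\|+\OO(h^\infty)\|u\|\leq Ch^{s/2}I(\chi_1)+\OO(h^\infty)\|u\|.
\]
The second inequality holds because $\chi_2(\sqrt h\,\cdot)=\OO(h^{s/2})$ in $\Gamma^s$ for every $\chi_2\in C_0^\infty(\rr^{2n}\setminus\{0\})$. Hence
\[
I(\chi)\leq C\|(P-hz)u\|+Ch^{s/2}I(\chi_1)+\OO(h^\infty)\|u\|.
\]
The same inequality applies to $\chi_1$, and $I(\chi')=\OO(1)\|u\|$ for every fixed cutoff $\chi'$. Finitely many iterations give (\ref{sub}), and therefore (\ref{loc}). This proves Theorem~\ref{t3}.\hfill$\Box$

\section{Local estimates near the simple characteristics}\label{ext}

We use the elliptic and propagation estimates \cite[Theorems~E.33 and~E.47]{DZ} in the following form. Let $\widetilde P$ be a compactly microlocalized operator with principal symbol $\widetilde p$. Suppose that the backward trajectory of $H_{\Re\widetilde p}$ from $X_0$ reaches a point where $\widetilde p\neq0$, and that $\Im\widetilde p\leq0$ near this piece of trajectory. Then $h\|\chi^wu\|\leq C\|\widetilde Pu\|+\OO(h^\infty)\|u\|$ for some $\chi$ equal to $1$ near $X_0$.

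\begin{lemma}\label{simple}
Assume $(P)$, and let $X_0$ be a non-trapped simple zero. Then, for every $z$, the estimate {\rm(\ref{loc})} holds with some $\chi$ equal to $1$ near $X_0$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a semibicharacteristic interval through $X_0$, with multiplier $e$, at both ends of which $p_0\neq0$. After shortening it, we may assume that it is injective. In a flow box around $\gamma$, take coordinates $(t,\tau,y)$ with $\tau=\Re(ep_0)$ and $H_\tau=\partial_t$. Write
\[
\Im(ep_0)=f(t,y)+\tau g(t,\tau,y).
\]
By $(P)$, the function $f(\cdot,y)$ does not change sign. It is non-zero near an end of $\gamma$, so $f$ has one sign throughout a thin enough box. Replacing $e$ by $-e$ if necessary, we may assume that $f\leq0$. Set
\[
\widetilde p=\frac{ep_0}{1+ig}=\tau+\frac{gf}{1+g^2}+i\,\frac f{1+g^2}.
\]
Then $\Im\widetilde p\leq0$. Where $f=0$ we also have $df=0$, and so $H_{\Re\widetilde p}=\partial_t$.

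The backward trajectory of $H_{\Re\widetilde p}$ from $X_0$ must meet $\{f<0\}$ inside the box. Otherwise it would follow $\gamma$ to an endpoint, where $f\neq0$. We conclude by applying the propagation estimate to $\widetilde P=\widetilde e^{\,w}(P-hz)$, where $\widetilde e\in C_0^\infty$ equals $e/(1+ig)$ near this trajectory.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{final}

\subsection{Sufficiency}
Lemma~\ref{nec} shows that $\EE(P)$ contains the right hand side of (\ref{exc}). Let $z$ lie outside that set. By Lemma~\ref{type}, Theorem~\ref{t3} and Lemma~\ref{simple}, the estimate (\ref{loc}) holds near every point of the compact set $p_0^{-1}(0)$. If $\psi\in C_0^\infty$ equals $1$ near this set, then (\ref{ell}) gives
\begin{equation}\label{out}
\|(1-\psi^w)u\|+\|[P,\psi^w]u\|\leq C\|(P-hz)u\|+\OO(h^\infty)\|u\|.
\end{equation}
A finite partition of unity now yields $h\|u\|\leq C\|(P-hz)u\|+Ch^2\|u\|$. For small $h$ this is (\ref{main}), and (b) is proved.

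\subsection{Necessity}
Let $n\geq2$ and assume that $\EE(P)$ is discrete.

\emph{Reduction to a compact perturbation of the identity.} Choose $R$ such that $p_0\neq0$ on $\{|X|\geq R\}$. This set is simply connected, so $p_0=e^g$ on it with $g$ smooth. Let $\zeta\in C_0^\infty$ equal $1$ for $|X|\leq R+2$, and set
\[
\widetilde P=\big(e^{(\zeta-1)g}p_0+h\zeta p_1\big)^w,
\]
where $(\zeta-1)g$ is extended by $0$ to $|X|<R$. The symbol of $\widetilde P$ equals $1$ outside a compact set. Its principal part is a non-vanishing multiple of $p_0$ and agrees with $p_0$ near the zeros.

Let $\psi$ be supported in $\{|X|<R+2\}$ and equal to $1$ for $|X|\leq R+1$. For $z\notin\EE(P)$,
\[
h\|\psi^wu\|\leq C\|(P-hz)\psi^wu\|\leq C\|(\widetilde P-hz)\psi^wu\|+Ch^2\|u\|.
\]
Together with (\ref{out}) for $\widetilde P$, this shows that $\EE(\widetilde P)\subset\EE(P)$. We may therefore replace $P$ by $\widetilde P$. Then $P-1$ is compact and depends continuously on $h>0$ in operator norm.

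\emph{Condition $(P)$.} Let $z\notin\EE(P)$. For small $h$, the operator $P-hz$ is Fredholm of index $0$. So (\ref{main}) makes it invertible, with an inverse of norm $\OO(h^{-1})$. Its adjoint then satisfies (\ref{main}) as well. By Lemma~\ref{nec}, both $p_0$ and $\overline p_0$ satisfy $\PB$, which is $(P)$. The same lemma shows that $Q+p_1(X_0)-z$ is invertible for every doubly characteristic point $X_0$.

\emph{Admissibility.} Take $X_0=0$, and let $z_0\in\cc$ be arbitrary. Choose a circle $\gamma$ centered at $z_0$ that avoids $\EE(P)$. For $0<h\leq h_0$, the resolvent of $h^{-1}P$ is uniformly bounded on $\gamma$. The spectral projection
\[
\Pi_h=\frac1{2\pi i}\int_\gamma(z-h^{-1}P)^{-1}\,dz
\]
has finite rank and is norm continuous on $(0,h_0]$. Its rank $N_0$ is therefore independent of $h$.

On $\Ker\Pi_h$ the resolvent is holomorphic inside $\gamma$. The maximum principle gives
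\[
\|u\|\leq C\|(h^{-1}P-z_0)u\|,\qquad u\in\Ker\Pi_h,\quad0<h\leq h_0.
\]
A subspace of $\Sch$ of dimension $N_0+1$ meets $U_h\Ker\Pi_h$ non-trivially for every $h$. By (\ref{conv}), it contains a unit vector $v$ with
\[
\|(Q+p_1(0)-z_0)v\|\geq1/C.
\]
Since $\Sch$ is a core, there is no orthonormal sequence $v_\nu$ in the domain of $Q$ with $(Q+p_1(0)-z_0)v_\nu\to0$. So $Q+p_1(0)-z_0$ has closed range and a finite-dimensional kernel.

Thus $Q-\lambda$ is semi-Fredholm for every $\lambda\in\cc$, and it is invertible outside a discrete set. By continuity of the index it is Fredholm for every $\lambda$. Hence $Q$ has discrete spectrum, and $q$ is admissible by Theorem~\ref{t2}.

\emph{Finiteness.} An admissible form is of finite type, so $dq(Y)\neq0$ for $Y\neq0$. It follows that $|dp_0(X_0+Y)|\geq|Y|/C$ for small $Y$. The doubly characteristic points are therefore isolated. They form a compact set, so there are finitely many. This proves (a).\hfill$\Box$

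\end{document}
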